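\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\mathfrak p}
\newcommand{\A}{\mathcal A}

\title{Cross-intersecting families of symmetric systems:\\ a proof by exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\p)$ be a connected symmetric system. Wang and Zhang proved that every cross-$\p$-family $(A_1,\ldots,A_m)$ satisfies
\[
\sum_{i=1}^m|A_i|\leq\max\{|X|,\ m\,\alpha(X,\p)\},
\]
and they determined all cases of equality. We give a short, self-contained proof of the whole theorem. It rests on one exchange: on the points that an optimal family covers exactly once, replace the family by a translate of itself. The weighted inequality behind the earlier proofs is not needed. The same exchange shows that a primitive group leaves only the two obvious kinds of optimal family.

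\medskip\noindent
\emph{Key words:} cross-intersecting family, symmetric system, Hilton's theorem, vertex-transitive graph
\end{abstract}

\section{Introduction}

A family of sets is intersecting when no two of its members are disjoint. By the theorem of Erd\H{o}s, Ko and Rado \cite{EKR}, for $n\geq 2k$ the largest intersecting families of $k$-subsets of $[n]=\{1,\ldots,n\}$ have $\binom{n-1}{k-1}$ members. Several families are cross-intersecting when sets taken from two different families always meet. Hilton found the largest total size of such families, together with the extremal configurations.

\begin{theorem}[Hilton \cite{Hilton}]\label{hil}
If $n\geq 2k$ and $\mathcal F_1,\ldots,\mathcal F_m$ are cross-intersecting families of $k$-subsets of $[n]$, then
\[
\sum_{i=1}^m|\mathcal F_i|\leq\max\left\{\binom nk,\ m\binom{n-1}{k-1}\right\}.
\]
\end{theorem}

Short proofs of this result were given by Borg \cite{Borg1} and by Frankl \cite[Section 7]{Frankl}. Wang and Zhang \cite{WZ} extended Borg's method to the following general setting.

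Let $X$ be a nonempty finite set with a reflexive and symmetric relation $\sim$, and let $\p$ consist of the subsets of $X$ whose points are pairwise related. The pair $(X,\p)$ is a \emph{system}, and the members of $\p$ are its \emph{$\p$-subsets}. (This is one of the two equivalent definitions in \cite{WZ}.) The system is \emph{symmetric} if some group $\Gamma$ of permutations of $X$ is transitive and preserves $\sim$. It is \emph{connected} if the graph $G(X,\p)$, in which two points of $X$ are adjacent when they are unrelated, is connected.

A \emph{cross-$\p$-family} is a sequence $\A=(A_1,\ldots,A_m)$ of subsets of $X$ such that $a\sim b$ whenever $a\in A_i$, $b\in A_j$ and $i\neq j$. Its members may be empty or equal, and its \emph{size} is $\sum_i|A_i|$. Let $\alpha(X,\p)$ be the largest size of a $\p$-subset, and let $\alpha_m(X,\p)$ be the largest size of a cross-$\p$-family with $m$ members. A family that attains $\alpha_m(X,\p)$ is \emph{optimal}.

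\begin{example}\label{sets}
Let $X$ be the set of $k$-subsets of $[n]$, let $1\leq t\leq k$, and put $a\sim b$ if $|a\cap b|\geq t$. The action of $S_n$ makes this system symmetric. For $t=1$ its cross-$\p$-families are those of Theorem \ref{hil}. Subspaces of a fixed dimension and permutations give similar examples.
\end{example}

The main theorem of \cite{WZ} says that $\alpha_m(X,\p)=\max\{|X|,m\,\alpha(X,\p)\}$ for connected symmetric systems, and describes the optimal families. Its proof uses the No-Homomorphism lemma of Albertson and Collins \cite{AC}, in the form given by Cameron and Ku \cite{CK}, to obtain the weighted inequality
\begin{equation}\label{weighted}
|A|+\frac{\alpha(X,\p)}{|X|}\,\bigl|\{x\in X-A: x\sim a\text{ for all }a\in A\}\bigr|\leq\alpha(X,\p)
\qquad(A\in\p).
\end{equation}
Each $A_i$ is then decomposed in Borg's manner, \eqref{weighted} is applied to the pieces, and equality is traced back through the estimates.

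The other proofs known to us that apply in this generality also depend on \eqref{weighted} or an equivalent form of it. This is so in Borg's later treatment \cite{Borg2}. Cross-$\p$-families are the independent sets of the direct product $G(X,\p)\times K_m$, so the bound also follows from results of Alon and Lubetzky \cite[Section 2.2 and Proposition 3.8]{AL} and of Zhang \cite{Zhang}. Both use \eqref{weighted} as a bound on the expansion of independent sets. The shortest treatment we know is that of Currier, Gadalova and Ran \cite[Section 2]{CGR}. It is written for subspaces and concerns the bound alone: the weighted inequality is proved by averaging over stars, and Borg's decomposition follows.

In this paper we do without \eqref{weighted}, by comparing an optimal family with its own translates. Section 2 proves the theorem of Wang and Zhang in this way, with all cases of equality and without appeal to any earlier result. Section 3 applies the same comparison to primitive groups.

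\section{Optimal families of symmetric systems}

Fix a symmetric system $(X,\p)$ with group $\Gamma$, and an integer $m\geq1$. Write $\alpha=\alpha(X,\p)$ and $s=\alpha_m(X,\p)$. If $I$ is a largest $\p$-subset, then $(X,\emptyset,\ldots,\emptyset)$ and $(I,\ldots,I)$ are cross-$\p$-families, so
\begin{equation}\label{lower}
s\geq|X|\qquad\text{and}\qquad s\geq m\alpha .
\end{equation}

Given a cross-$\p$-family $\A=(A_1,\ldots,A_m)$, let $E=E(\A)$ be the set of points lying in exactly one member, and let $D=D(\A)$ be the set of points lying in at least two. Then
\begin{equation}\label{related}
a\sim b\qquad\text{for all }a\in D\text{ and }b\in D\cup E,
\end{equation}
because $b$ lies in some $A_j$, and $a$ lies in some $A_i$ with $i\neq j$. In particular $D\in\p$.

For $\gamma\in\Gamma$, let $\A^\gamma$ be the family that agrees with $\gamma(\A)$ on $E$ and with $\A$ elsewhere. Its members are
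\[
A_i^\gamma=(A_i\cap D)\cup(\gamma(A_i)\cap E),\qquad i=1,\ldots,m.
\]

\begin{lemma}\label{exchange}
If $\A$ is optimal and $E\neq\emptyset$, then $s=|X|$, and $\A^\gamma$ is optimal for every $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Let $a\in A_i^\gamma$ and $b\in A_j^\gamma$ with $i\neq j$. If $a$ or $b$ is in $D$, then $a\sim b$ by \eqref{related}. Otherwise $a\in\gamma(A_i)$ and $b\in\gamma(A_j)$, and again $a\sim b$. So $\A^\gamma$ is a cross-$\p$-family, and its size is at most $s$.

By transitivity, as $\gamma$ runs over $\Gamma$, each point lies on average in $s/|X|$ of the sets $\gamma(A_i)$. Each point of $E$ lies in just one $A_i$, so the average size of $\A^\gamma$ is $s+|E|(s/|X|-1)$. By \eqref{lower} this is at least $s$. Hence every $\A^\gamma$ has size exactly $s$, and $s=|X|$.
\end{proof}

The bound is already visible. If $E\neq\emptyset$ then $s=|X|$, and if $E=\emptyset$ then every $A_i$ lies in the $\p$-subset $D$, so that $s\leq m\alpha$.

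To state the full theorem we need some notation from \cite{WZ}. For $A\subseteq X$, let $\bar N[A]$ be the set of points outside $A$ that are related to every point of $A$, and put $N[A]=X-\bar N[A]$. A nonempty $\p$-subset $A$ is \emph{imprimitive} if $|A|<\alpha$ and $|A|/|N[A]|=\alpha/|X|$. The parts of a partition are allowed to be empty.

\begin{theorem}[Wang and Zhang {\cite[Theorem 2.5]{WZ}}]\label{main}
Suppose that the symmetric system $(X,\p)$ is connected, and that $(A_1,\ldots,A_m)$ is a cross-$\p$-family with $A_1\neq\emptyset$. Then
\[
\sum_{i=1}^m|A_i|\leq
\begin{cases}
|X| & \text{if } m\leq|X|/\alpha,\\
m\alpha & \text{if } m\geq|X|/\alpha.
\end{cases}
\]
Equality holds exactly in the following situations:
\begin{enumerate}
\item[\rm(i)] $m<|X|/\alpha$, and the family is $(X,\emptyset,\ldots,\emptyset)$;
\item[\rm(ii)] $m>|X|/\alpha$, and the family is $(I,\ldots,I)$ for a largest $\p$-subset $I$;
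\item[\rm(iii)] $m=|X|/\alpha$, and either the family has one of these two forms, or all the $A_i$ contain an imprimitive $\p$-subset $A$ such that the sets $A_i-A$ form a cross-$\p$-family and partition $\bar N[A]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\A=(A_1,\ldots,A_m)$ be any optimal family. There are three cases.

\smallskip
\emph{Case 1: $E=\emptyset$.} Every $A_i$ lies in the $\p$-subset $D$. Since $s\geq m\alpha$, all the $A_i$ equal $D$, with $|D|=\alpha$ and $s=m\alpha$.

\smallskip
\emph{Case 2: $D=\emptyset$.} The $A_i$ are pairwise disjoint. Since $s\geq|X|$, they partition $X$, and $s=|X|$. No edge of $G(X,\p)$ joins two different parts, so by connectedness one part is $X$. It is $A_1$ if $A_1\neq\emptyset$.

\smallskip
\emph{Case 3: $D\neq\emptyset$ and $E\neq\emptyset$.} Choose $\gamma\in\Gamma$ sending a point of $D$ into $E$. By Lemma \ref{exchange}, $s=|X|$ and $\A^\gamma$ is optimal, while $D(\A^\gamma)=D\cup(\gamma(D)\cap E)$ is larger than $D$. Repeating this step, we must arrive at an optimal family that falls under Case~1. Hence $s=|X|=m\alpha$.

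We return to $\A$ itself. By \eqref{related} we have $E\subseteq\bar N[D]$, so
\[
s\leq m|D|+|E|\leq m|D|+|\bar N[D]|\leq s,
\]
where the last step holds because $(D\cup\bar N[D],D,\ldots,D)$ is a cross-$\p$-family. Thus every $A_i$ contains $D$, and the sets $A_i-D$, which inherit the cross-$\p$ property, partition $E=\bar N[D]$. Moreover $|N[D]|=|X|-|E|=m|D|$ and $m|D|<s=m\alpha$. So $D$ is imprimitive, and (iii) holds with $A=D$.

\smallskip
In each case $s$ equals $|X|$ or $m\alpha$, which proves the bound. By \eqref{lower}, only Case 2 can occur when $m\alpha<|X|$, and only Case 1 when $m\alpha>|X|$. So a family attaining the bound is as in (i), (ii) or (iii). Conversely, the first two forms have sizes $|X|$ and $m\alpha$. The last form in (iii) has size $m|A|+|X|-|N[A]|=|X|$, since there $|N[A]|=m|A|$.
\end{proof}

\begin{remark}
Some ingredients above are borrowed. Separating the points covered once from those covered more often, and using optimality to put the latter into every member, are taken from \cite[Proposition 3.8]{AL}. Multiplicities are also counted in Tompkins's Hilton-type theorem \cite[Section 7]{Tompkins}. Averaging over a transitive group is the principle behind \cite{AC,CK}. Exchanges that insert part of a largest \emph{$\p$-subset} occur in \cite[Theorem 3.2]{WZ} and \cite[Theorem 2.1]{CGR}.

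What we have not found elsewhere is the insertion of a translate of the optimal \emph{family}, and this is the source of the simplification. The one average in Lemma \ref{exchange} does not involve $\alpha$, yet it gives the bound for all $m$ at once. It replaces the No-Homomorphism lemma, inequality \eqref{weighted} with its cases of equality, and the estimate that combines \eqref{weighted} with Borg's decomposition. The three forms of optimal family simply record whether $E$, $D$ or neither is empty.
\end{remark}

\section{Primitivity and optimal families}

Call an optimal family \emph{mixed} if it falls under Case 3, that is, if $D$ and $E$ are both nonempty. In applications one wants to rule such families out. Recall that a \emph{block} of $\Gamma$ is a nonempty set $B\subseteq X$ such that each $\gamma(B)$ equals $B$ or is disjoint from it, and that $\Gamma$ is \emph{primitive} if its only blocks are $X$ and the singletons.

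Wang and Zhang \cite[Theorem 3.2]{WZ} construct a block from an imprimitive $\p$-subset of largest size. For optimal families, Lemma \ref{exchange} gives a short version of their extremal argument.

\begin{proposition}\label{block}
Let $\A$ be a mixed family for which $|E|$ is as small as possible. Then $E$ is a block of $\Gamma$, and $1<|E|<|X|$.
\end{proposition}

\begin{proof}
For every $\gamma\in\Gamma$ the family $\A^\gamma$ is optimal, with $D(\A^\gamma)\supseteq D$ and $E(\A^\gamma)=E\cap\gamma(E)$. By minimality, $E\cap\gamma(E)$ is empty or equal to $E$, so $E$ is a block. We have $E\neq X$ because $D\neq\emptyset$. If $E$ were a single point, then any $\gamma$ sending a point of $D$ to it would give $\A^\gamma$ a size greater than $s$.
\end{proof}

\begin{corollary}[cf.\ {\cite[Corollary 3.3]{WZ}}]\label{primitive}
Suppose that $\Gamma$ is primitive and $X\notin\p$. Then every optimal family with $A_1\neq\emptyset$ is $(X,\emptyset,\ldots,\emptyset)$ or $(I,\ldots,I)$, where $I$ is a largest $\p$-subset.
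\end{corollary}

\begin{proof}
The components of $G(X,\p)$ are blocks, and this graph has an edge, so it is connected. By Proposition \ref{block} no family is mixed. Hence Case 1 or Case 2 of the proof of Theorem \ref{main} applies.
\end{proof}

For instance, $S_n$ is primitive on the $k$-subsets of $[n]$ when $n>2k$. In this range Corollary \ref{primitive} describes the optimal families of Example \ref{sets} for every $t$, and for $t=1$ these are Hilton's extremal families.

\end{document}
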